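\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\Hst}{\mathcal H^{s,t}}
\newcommand{\Hlin}{\mathcal H^{s,t}_{\mathrm{lin}}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Minimax Rates for Learning Holomorphic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

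\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a holomorphic operator between Hilbert spaces from noisy data. Hoang, Wang and Zech recently found the minimax exponent for the $L^2$-loss and gave non-matching bounds for the supremum loss. We give a short, self-contained proof of their theorem, in the random-design model and in the Gaussian white noise model. The lower bounds come from two hypercubes of affine maps. The upper bounds come from a single truncated Legendre series, whose coefficients are controlled by Cauchy's estimate with radii depending only on the support of the multi-index. No metric entropy, empirical process theory or $N$-term approximation theorem is needed. The same argument removes the loss in the exponent of the lower bounds and determines the minimax exponent for the supremum loss.

\medskip
\noindent\textbf{Keywords:} operator learning, holomorphic operators, minimax estimation, Legendre expansions, Assouad's lemma
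\end{abstract}

\section{Introduction}

The solution of a partial differential equation often depends holomorphically on the coefficients of the equation. This property makes it possible to learn the solution operator at an algebraic rate, although its inputs and outputs are infinite-dimensional \cite{CDS11,HSZ,RWZ}.

Let $G_0$ be an unknown map from a compact subset $K$ of a Hilbert space $\X$ into a Hilbert space $\Y$. Let $\gamma$ be a probability measure on $K$ and let $\sigma>0$. In the \emph{random-design model} one observes
\begin{equation}\label{eq:design}
X_i\overset{\mathrm{i.i.d.}}{\sim}\gamma,\qquad Y_i(y)=\langle G_0(X_i),y\rangle_\Y+\sigma\varepsilon_i(y),\qquad y\in\Y,\quad i=1,\dots,n,
\end{equation}
where the $\varepsilon_i$ are Gaussian white noises on $\Y$, independent of each other and of the design. In the \emph{operator white noise model} one observes
\begin{equation}\label{eq:white}
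\mathbb Y^{(n)}(G)=\langle G_0,G\rangle_{L^2(\gamma,\Y)}+\frac{\sigma}{\sqrt n}\,\mathbb W(G),\qquad G\in L^2(\gamma,\Y),
\end{equation}
where $\mathbb W$ is a Gaussian white noise on $L^2(\gamma,\Y)$.

Hoang, Wang and Zech \cite{HWZ} bounded the minimax risk in these models over a class $\Hst$ of holomorphic operators. Here $s>1$ is the decay rate of the input coordinates and $t>0$ is the regularity of the output. Their argument draws on sparse polynomial approximation, metric entropy and the theory of empirical risk minimization. The aim of this note is to obtain their theorem directly, from one explicit bound on Legendre coefficients and a bias--variance calculation.

\subsection{Main Results}

\paragraph{Minimax rates.}
The class $\Hst$, its subset $\Hlin$ of affine maps, and the measure $\gamma$ are those of \cite{HWZ}. They are recalled in Section~\ref{sec:def}. Set $\kappa_2=\min\{s-1/2,t\}$ and
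\[
\alpha_2=\min\Big\{\frac{2s-1}{4s},\frac{t}{2t+1}\Big\}=\frac{\kappa_2}{2\kappa_2+1},
\qquad
\alpha_\infty=\min\Big\{\frac{s-1}{2s},\frac{t}{2t+1}\Big\}.
\]

\begin{theorem}[Minimax upper and lower bounds]\label{thm:main}
Let $s>1$, $t>0$, $\sigma>0$ and $\tau>0$. In each of the models \eqref{eq:design} and \eqref{eq:white}, for all $n\in\N$,
\begin{align}
n^{-2\alpha_2}&\lesssim\inf_{\widehat G}\sup_{G_0\in\Hlin}\E_{G_0}\|\widehat G-G_0\|_2^2
\le\inf_{\widehat G}\sup_{G_0\in\Hst}\E_{G_0}\|\widehat G-G_0\|_2^2\lesssim n^{-2\alpha_2+\tau},\label{eq:main2}\\
n^{-\alpha_\infty}&\lesssim\inf_{\widehat G}\sup_{G_0\in\Hlin}\E_{G_0}\|\widehat G-G_0\|_\infty
\le\inf_{\widehat G}\sup_{G_0\in\Hst}\E_{G_0}\|\widehat G-G_0\|_\infty\lesssim n^{-\alpha_\infty+\tau}.\label{eq:maininf}
\end{align}
Both upper bounds are attained by one linear estimator, which does not depend on $\tau$. One may take $\tau=0$ in \eqref{eq:main2} if $t<s-1/2$, and in \eqref{eq:maininf} if $t<(s-1)/2$.
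\end{theorem}

The middle inequalities hold because $\Hlin\subset\Hst$. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\paragraph{Comparison with the known bounds.}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{HWZ}. The $L^2$-statement there is \eqref{eq:main2} with the smaller lower bound $n^{-2\alpha_2-\tau}$. For the supremum loss, with $\kappa_\infty=\min\{s-1,t\}$, the lower and upper bounds there are $n^{-\kappa_\infty/(2\kappa_2+1)-\tau}$ and $n^{-\kappa_\infty/(2\kappa_\infty+3)+\tau}$. Both follow from \eqref{eq:maininf}, because
\[
\frac{\kappa_\infty}{2\kappa_\infty+3}=\min\Big\{\frac{s-1}{2s+1},\frac{t}{2t+3}\Big\}
<\alpha_\infty\le\frac{\min\{s-1,t\}}{\min\{2s,2t+1\}}=\frac{\kappa_\infty}{2\kappa_2+1}.
\]
In particular, \eqref{eq:maininf} closes the gap between these two exponents.

\paragraph{Method of proof.}
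Three choices keep the argument short. First, we bound a Legendre coefficient by giving each of its active variables a small fixed complex neighbourhood, and then sharing the remaining room equally among them. The resulting bounds are summable by comparison with an exponential series. Second, we estimate each $\Y$-valued coefficient separately, with its own truncation level. Summing the squared errors gives \eqref{eq:main2}, and summing the errors gives \eqref{eq:maininf}. Random design costs only one more term in a variance. Third, for the lower bounds we test one coordinate at a time, so no upper bound on the size of the class is needed.

\subsection{Related Literature}

\paragraph{Approximation theory for holomorphic maps.}
The $\ell^p$-summability of polynomial coefficients of parametric PDE solutions is due to Cohen, DeVore and Schwab \cite{CDS10,CDS11}. It was extended to general holomorphic maps in \cite{CCS}, and weighted forms appear in \cite{Zech,HSZ}. The summability in Proposition~\ref{prop:coef} is therefore known, and the idea of adapting the contours to the multi-index comes from these works. The usual proof separates finitely many leading variables from the rest, uses radii involving $\nu_j/\sum_i\nu_i$, and sums multinomial coefficients. Radii that depend only on the support avoid these steps. They lead to a sum with product and order dependent weights, of the kind familiar from quasi-Monte Carlo theory \cite{KSS}. Lemma~\ref{lem:bernstein} is a form of Bernstein's classical estimate; see \cite[Chapter~8]{Tref}. Coupling the truncations of input and output is an idea from \cite{HSZ}.

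\paragraph{Statistical theory for operator learning.}
Reinhardt, Wang and Zech \cite{RWZ} proved the random-design $L^2$ upper bound for empirical risk minimizers over neural operators. Noise-free lower bounds were given in \cite{ADM}, and \cite{BFN} surveys the area. The closest work is \cite{HWZ}. It derives the lower bounds from upper and lower entropy estimates by the Yang--Barron method. Its white noise upper bounds use projection estimators and the approximation theorems of \cite{HSZ}, and for the random-design upper bound it refers to \cite{RWZ}.

Our two families of affine maps are rescaled versions of those in \cite{HWZ}, and our estimator is a variant of their projection estimator. Empirical orthogonal series and Assouad's lemma \cite{Assouad} are classical; see \cite[Chapters~1 and~2]{Tsy}. In operator learning, Assouad's lemma has been used for linear operators in \cite{CSA}, and a series estimator for Lipschitz operators in \cite{Liu}. We do not reprove the entropy bounds of \cite{HWZ} or the neural network guarantees of \cite{RWZ}, since Theorem~\ref{thm:main} does not need them.

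\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The symbols $\lesssim$ and $\gtrsim$ hide positive constants that may depend on the class, the bases, $\sigma$ and $\tau$, but not on $n$ or $G_0$. A subscript $\C$ denotes complexification. For $G:K\to\Y$ put
\[
\|G\|_2^2=\int_K\|G(x)\|_\Y^2\,d\gamma(x),\qquad\|G\|_\infty=\sup_{x\in K}\|G(x)\|_\Y.
\]
Infima over $\widehat G$ range over all estimators, whose losses are understood to be measurable functions of the data. A Gaussian white noise on a Hilbert space is the centred Gaussian process whose covariance is the inner product.

\section{The Holomorphy Class and Its Legendre Coefficients}

\subsection{Definition of $\Hst$}\label{sec:def}

Let $\X$ and $\Y$ be real Hilbert spaces with Riesz bases $(\psi_j)_{j\in\N}$ and $(\phi_k)_{k\in\N}$, and dual bases $(\widetilde\psi_j)$ and $(\widetilde\phi_k)$. We denote coordinates by $x_j=\langle x,\widetilde\psi_j\rangle_\X$ and $y_k=\langle y,\widetilde\phi_k\rangle_\Y$, and extend them complex-linearly. There are constants $0<d_\Phi\le D_\Phi$ with
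\begin{equation}\label{eq:riesz}
d_\Phi^2\sum_k y_k^2\le\|y\|_\Y^2\le D_\Phi^2\sum_k y_k^2,\qquad y\in\Y.
\end{equation}
Hence $d_\Phi\le\|\phi_k\|_\Y\le D_\Phi$ and $\|\widetilde\phi_k\|_\Y\le1/d_\Phi$. Set
\[
\|x\|_{\ell^1}=\sum_j|x_j|,\qquad\|y\|_{\Y^t}^2=\sum_kk^{2t}|y_k|^2,\qquad
\X_{\ell^1,\C}=\{x\in\X_\C:\|x\|_{\ell^1}<\infty\}.
\]
For $s>1$ let
\[
K=\Big\{\sum_jc_jj^{-s}\psi_j:\ c\in[-1,1]^\N\Big\}.
\]
Let $\gamma$ be the law of this series when the $c_j$ are independent and uniform on $[-1,1]$. The set $K$ is the support of $\gamma$. It is compact for $\|\cdot\|_{\ell^1}$, because $\sum_jj^{-s}<\infty$.

\begin{definition}[{\cite[Section~2.1]{HWZ}}]
Fix $s>1$, $t>0$, $L>0$ and sets $K\subset\mathcal D\subset\mathcal O$, where $\mathcal O$ is open in $\X_\C$ and $\mathcal D$ is open and bounded in $\X_{\ell^1,\C}$. The class $\Hst$ consists of the maps $G:K\to\Y$ that have a holomorphic extension $G:\mathcal O\to\Y_\C$ with $\|G(z)\|_{\Y^t}\le L$ for all $z\in\mathcal D$. Its affine members form $\Hlin$.
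\end{definition}

Since $K$ is compact and $\mathcal D$ is open and bounded, there are $r,R>0$ such that
\begin{equation}\label{eq:rR}
\{x+h:\ x\in K,\ \|h\|_{\ell^1}\le r\}\subset\mathcal D\subset\{z:\|z\|_{\ell^1}\le R\}.
\end{equation}
The upper bounds use the first inclusion and the lower bounds use the second.

\subsection{Coefficient Bounds}

Let $\pi$ be the uniform probability measure on $[-1,1]$. Let $(L_k)_{k\in\N_0}$ be the Legendre polynomials, orthonormal in $L^2(\pi)$, so that $L_0=1$ and $|L_k|\le\sqrt{2k+1}$ on $[-1,1]$. Let $\F$ be the set of finitely supported $\nu\in\N_0^\N$, and define
\[
L_\nu(x)=\prod_jL_{\nu_j}(j^sx_j)\quad(x\in K),\qquad W_\nu=\prod_j\sqrt{2\nu_j+1}.
\]
Then $(L_\nu)_{\nu\in\F}$ is an orthonormal basis of $L^2(\gamma)$, and $|L_\nu|\le W_\nu$ on $K$. The Legendre coefficients of $G$ are $g_\nu=\int_KGL_\nu\,d\gamma\in\Y$.

We begin with finitely many variables.

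\begin{lemma}[Bernstein's estimate]\label{lem:bernstein}
Let $S$ be a finite nonempty set, and let $\varrho_j>1$ and $\nu_j\in\N$ for $j\in S$. Suppose that $f$ is holomorphic near
\[
U=\{z\in\C^S:\operatorname{dist}(z_j,[-1,1])\le\varrho_j-1\text{ for all }j\in S\}
\]
and that $|f|\le L$ on $U$. Then
\[
\Big|\int f(c)\prod_{j\in S}L_{\nu_j}(c_j)\,d\pi^{\otimes S}(c)\Big|\le L\prod_{j\in S}\frac{2\varrho_j^{-\nu_j}}{1-\varrho_j^{-1}}.
\]
\end{lemma}

\begin{proof}
If $\zeta=\lambda e^{i\theta}$ with $\varrho^{-1}\le\lambda\le\varrho$, then
\[
\big|\tfrac12(\zeta+\zeta^{-1})-\cos\theta\big|\le\tfrac12\big(|\lambda-1|+|\lambda^{-1}-1|\big)\le\varrho-1.
\]
So $\zeta\mapsto f\big((\tfrac12(\zeta_j+\zeta_j^{-1}))_{j\in S}\big)$ is holomorphic near the product of the annuli $\varrho_j^{-1}\le|\zeta_j|\le\varrho_j$, and is bounded by $L$ on it. By Cauchy's estimate, its Laurent coefficients satisfy $|b_\mu|\le L\prod_j\varrho_j^{-|\mu_j|}$ for $\mu\in\mathbb Z^S$. Put $\zeta_j=e^{\pm i\theta_j}$ in the Laurent series and average over the signs. This gives the uniformly convergent expansion
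\[
f(c)=\sum_{\mu\in\mathbb Z^S}b_\mu\prod_{j\in S}T_{|\mu_j|}(c_j),\qquad c\in[-1,1]^S,
\]
where $T_l(\cos\theta)=\cos l\theta$ is the Chebyshev polynomial of degree $l$. The integral $\int T_lL_k\,d\pi$ vanishes for $l<k$, and always has modulus at most $1$. The required integral is therefore at most $L\prod_j\sum_{|l|\ge\nu_j}\varrho_j^{-|l|}$ in modulus, which is the claim.
\end{proof}

With $r$ from \eqref{eq:rR}, set $\eta=r/(1+\sum_jj^{-s})$ and $B=2(1+\eta)^2/\eta^2$. For $\nu\in\F$ define
\begin{equation}\label{eq:a}
a_\nu=L\prod_{j\in\supp\nu}\frac{B\,|\supp\nu|}{j^s(1+\eta)^{\nu_j}},
\end{equation}
so that $a_0=L$.

\begin{proposition}[Legendre coefficients]\label{prop:coef}
Every $G\in\Hst$ satisfies $\|g_\nu\|_{\Y^t}\le a_\nu$ for all $\nu\in\F$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{\nu\in\F}W_\nu a_\nu^p<\infty\qquad\text{for every }p>1/s,
\end{equation}
and $G=\sum_\nu g_\nu L_\nu$ uniformly on $K$.
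\end{proposition}

\begin{proof}
\emph{The bound.} Let $\ell(y)=\sum_ku_kk^ty_k$, where $u$ is a finitely supported real unit vector in $\ell^2(\N)$. Then $\ell\circ G$ is holomorphic on $\mathcal O$ and bounded by $L$ on $\mathcal D$. Since $\|g_\nu\|_{\Y^t}$ is the supremum of $|\ell(g_\nu)|$ over all such $u$, it suffices to show $|\ell(g_\nu)|\le a_\nu$. This is clear for $\nu=0$. Otherwise let $S=\supp\nu$ and $m=|S|$, and choose
\[
\varrho_j=1+\eta+\frac{\eta j^s}{m}\quad(j\in S),\qquad\text{so that}\qquad
\sum_{j\in S}j^{-s}(\varrho_j-1)=\eta\sum_{j\in S}j^{-s}+\eta\le r.
\]
Fix $c_j\in[-1,1]$ for $j\notin S$. By \eqref{eq:rR}, the point $\sum_{j\in S}z_jj^{-s}\psi_j+\sum_{j\notin S}c_jj^{-s}\psi_j$ lies in $\mathcal D$ for all $z\in U$. Apply Lemma~\ref{lem:bernstein} to the value of $\ell\circ G$ at this point, and then integrate over the fixed variables. Since $\varrho_j\ge1+\eta$ and $\varrho_j\ge\eta j^s/m$, we obtain
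\[
|\ell(g_\nu)|\le L\prod_{j\in S}\frac{2}{1-\varrho_j^{-1}}\cdot\varrho_j^{-1}\cdot\varrho_j^{1-\nu_j}
\le L\prod_{j\in S}\frac{2(1+\eta)}{\eta}\cdot\frac{m}{\eta j^s}\cdot(1+\eta)^{1-\nu_j}=a_\nu.
\]

\emph{Summability.} Let $1/s<p<1$ and $A=B^p\sum_{k\ge1}\sqrt{2k+1}\,(1+\eta)^{-pk}<\infty$. Summing first over all $\nu$ with a given support $S$, we find
\[
\sum_{\nu\ne0}W_\nu a_\nu^p=L^p\sum_{m\ge1}A^mm^{pm}\sum_{|S|=m}\prod_{j\in S}j^{-sp}
\le L^p\sum_{m\ge1}\frac{m^{pm}}{m!}\Big(A\sum_{j\ge1}j^{-sp}\Big)^m.
\]
Because $m^m\le e^mm!$, the $m$-th term is at most $C^m/(m!)^{1-p}$ for some $C<\infty$, so the series converges. In particular $(a_\nu)$ is bounded, and \eqref{eq:sum} follows for $p\ge1$ as well.

\emph{Convergence.} By \eqref{eq:riesz} and \eqref{eq:sum} with $p=1$, the Legendre series converges uniformly on $K$. Its sum is continuous and equals $G$ almost everywhere, hence everywhere on $K=\supp\gamma$.
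\end{proof}

\section{Minimax Lower Bounds}\label{sec:lower}

In both models, the laws of the data satisfy
\begin{equation}\label{eq:KL}
\mathrm{KL}(\P_G,\P_{G'})=\frac{n}{2\sigma^2}\|G-G'\|_2^2.
\end{equation}
For \eqref{eq:white} this is the Cameron--Martin formula for a Gaussian shift \cite[Section~6.1.1]{GN}. For \eqref{eq:design}, the same formula gives $\sum_i\|G(X_i)-G'(X_i)\|_\Y^2/(2\sigma^2)$ conditionally on the design, and one takes the expectation. We also use Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ for the total variation distance \cite[Lemma~2.5]{Tsy}.

\subsection{Testing on a Hypercube}

Put $\delta=\min\{\sigma/D_\Phi,\,L/R,\,L\}$, and let $\|\cdot\|$ be either $\|\cdot\|_2$ or $\|\cdot\|_\infty$.

\begin{lemma}[Assouad]\label{lem:assouad}
Let $h_1,\dots,h_N:K\to\Y$ be continuous with $\|h_j\|_2\le D_\Phi$. Suppose that $\|\sum_jv_jh_j\|\ge\Delta\sum_j|v_j|$ for some $\Delta>0$ and all $v\in\R^N$. For $\omega\in\{0,1\}^N$ set
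\[
G_\omega=\frac{\delta}{\sqrt n}\sum_{j=1}^N\omega_jh_j.
\]
Then every estimator satisfies $\max_\omega\E_{G_\omega}\|\widehat G-G_\omega\|\ge\delta\Delta N/(8\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\widehat\omega$ minimize $\|\widehat G-G_\omega\|$ over $\omega$, with ties broken in a fixed order. For every $\omega$,
\[
2\|\widehat G-G_\omega\|\ge\|G_{\widehat\omega}-G_\omega\|\ge\frac{\delta\Delta}{\sqrt n}\sum_{j=1}^N\mathbf 1\{\widehat\omega_j\ne\omega_j\}.
\]
If $\omega$ and $\omega'$ differ only in coordinate $j$, then \eqref{eq:KL} gives $\mathrm{KL}(\P_{G_\omega},\P_{G_{\omega'}})\le1/2$. Hence
\[
\P_{G_\omega}(\widehat\omega_j\ne\omega_j)+\P_{G_{\omega'}}(\widehat\omega_j\ne\omega'_j)\ge1-\mathrm{TV}(\P_{G_\omega},\P_{G_{\omega'}})\ge\tfrac12.
\]
So for each $j$, the average of $\P_{G_\omega}(\widehat\omega_j\ne\omega_j)$ over $\omega$ is at least $1/4$. Take expectations in the first display and average over $\omega$.
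\end{proof}

\subsection{Two Families of Affine Operators}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:assouad} twice. Both times the $G_\omega$ are continuous affine maps on $\X_\C$, hence holomorphic, and $\|h_j\|_2\le D_\Phi$.

\emph{Varying the input.} Take $N=\lfloor n^{1/(2s)}\rfloor$ and $h_j(z)=j^sz_j\phi_1$. For $z\in\mathcal D$,
\[
\|G_\omega(z)\|_{\Y^t}\le\delta n^{-1/2}N^s\|z\|_{\ell^1}\le\delta R\le L,
\]
so $G_\omega\in\Hlin$. Under $\gamma$, the variables $j^sx_j$ are independent and uniform on $[-1,1]$. Therefore
\[
\Big\|\sum_jv_jh_j\Big\|_2=\|\phi_1\|_\Y\Big(\frac13\sum_jv_j^2\Big)^{1/2},\qquad
\Big\|\sum_jv_jh_j\Big\|_\infty=\|\phi_1\|_\Y\sum_j|v_j|.
\]
We may thus take $\Delta=d_\Phi/\sqrt{3N}$ for $\|\cdot\|_2$ and $\Delta=d_\Phi$ for $\|\cdot\|_\infty$. The lemma gives
\[
\max_\omega\E_{G_\omega}\|\widehat G-G_\omega\|_2\gtrsim\sqrt{N/n}\gtrsim n^{-\frac{2s-1}{4s}},\qquad
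\max_\omega\E_{G_\omega}\|\widehat G-G_\omega\|_\infty\gtrsim N/\sqrt n\gtrsim n^{-\frac{s-1}{2s}}.
\]

\emph{Varying the output.} Take $N=\lfloor n^{1/(2t+1)}\rfloor$ and the constant maps $h_j=\phi_j$. Then
\[
\|G_\omega(z)\|_{\Y^t}^2\le\delta^2N^{2t+1}/n\le L^2,
\]
so $G_\omega\in\Hlin$. By \eqref{eq:riesz} we may take $\Delta=d_\Phi/\sqrt N$ for either norm. The lemma gives the lower bound $\sqrt{N/n}\gtrsim n^{-t/(2t+1)}$, up to a constant, for both losses.

For each loss take the larger of the two bounds. Jensen's inequality passes from the $L^2$-loss to its square.
\end{proof}

\section{Upper Bounds for a Projection Estimator}\label{sec:upper}

Let $G_0\in\Hst$ have Legendre coefficients $g_\nu$, with coordinates $g_{\nu,k}=\langle g_\nu,\widetilde\phi_k\rangle_\Y$. Define
\[
\widehat g_{\nu,k}=\frac1n\sum_{i=1}^nL_\nu(X_i)\,Y_i(\widetilde\phi_k)\quad\text{in model \eqref{eq:design}},\qquad
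\widehat g_{\nu,k}=\mathbb Y^{(n)}(L_\nu\widetilde\phi_k)\quad\text{in model \eqref{eq:white}}.
\]
In both cases $\widehat g_{\nu,k}$ is unbiased for $g_{\nu,k}$, and
\begin{equation}\label{eq:var}
\E_{G_0}(\widehat g_{\nu,k}-g_{\nu,k})^2\le V/n,\qquad V=L^2+\sigma^2/d_\Phi^2.
\end{equation}
Indeed, in model \eqref{eq:white} the variance equals $\sigma^2\|\widetilde\phi_k\|_\Y^2/n$. In model \eqref{eq:design} we have
\[
\E_{G_0}\big[Y_i(\widetilde\phi_k)^2\mid X_i\big]=\langle G_0(X_i),\widetilde\phi_k\rangle_\Y^2+\sigma^2\|\widetilde\phi_k\|_\Y^2\le V
\]
and $\E L_\nu(X_i)^2=1$, so each of the $n$ independent summands has second moment at most $V$. From here on the two models need not be distinguished.

With $a_\nu$ from \eqref{eq:a}, the estimator is
\begin{equation}\label{eq:est}
\widehat G_n=\sum_{\nu\in\F}\widehat g_\nu L_\nu,\qquad
\widehat g_\nu=\sum_{k=1}^{N_\nu}\widehat g_{\nu,k}\phi_k,\qquad
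N_\nu=\big\lfloor(na_\nu^2)^{1/(2t+1)}\big\rfloor.
\end{equation}
The first sum is finite: $\widehat g_\nu=0$ unless $a_\nu\ge n^{-1/2}$, and by \eqref{eq:sum} only finitely many $\nu$ satisfy this.

\begin{lemma}[Risk for one coefficient]\label{lem:one}
Let $C_0=D_\Phi^2(V+1)$. For all $\nu\in\F$ and $\frac1{2t+1}\le\beta\le1$,
\[
\E_{G_0}\|\widehat g_\nu-g_\nu\|_\Y^2\le C_0\,n^{\beta-1}a_\nu^{2\beta}.
\]
\end{lemma}

\begin{proof}
Write $u=na_\nu^2$. By \eqref{eq:riesz}, \eqref{eq:var} and $\|g_\nu\|_{\Y^t}\le a_\nu$,
\[
\E_{G_0}\|\widehat g_\nu-g_\nu\|_\Y^2\le D_\Phi^2\Big(\frac{VN_\nu}{n}+\sum_{k>N_\nu}g_{\nu,k}^2\Big)
\le\frac{D_\Phi^2}{n}\Big(VN_\nu+\frac{u}{(N_\nu+1)^{2t}}\Big).
\]
If $u<1$, then $N_\nu=0$ and the last bracket equals $u\le u^\beta$. If $u\ge1$, then $N_\nu\le u^{1/(2t+1)}<N_\nu+1$, so the bracket is at most $(V+1)u^{1/(2t+1)}\le(V+1)u^\beta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
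Let $\frac1{2t+1}\le\beta\le1$. Parseval's identity and Lemma~\ref{lem:one} give
\[
\E_{G_0}\|\widehat G_n-G_0\|_2^2=\sum_\nu\E_{G_0}\|\widehat g_\nu-g_\nu\|_\Y^2\le C_0\,n^{\beta-1}\sum_\nu a_\nu^{2\beta}.
\]
Since the Legendre series of $G_0$ converges uniformly, the triangle inequality, Jensen's inequality and Lemma~\ref{lem:one} give
\[
\E_{G_0}\|\widehat G_n-G_0\|_\infty\le\sum_\nu W_\nu\,\E_{G_0}\|\widehat g_\nu-g_\nu\|_\Y\le\sqrt{C_0}\,n^{(\beta-1)/2}\sum_\nu W_\nu a_\nu^{\beta}.
\]
The right-hand sides do not depend on $G_0$. By \eqref{eq:sum}, the first is finite if $\beta>1/(2s)$, and the second is finite if $\beta>1/s$. Now
\[
\max\Big\{\frac1{2s},\frac1{2t+1}\Big\}=1-2\alpha_2,\qquad\max\Big\{\frac1s,\frac1{2t+1}\Big\}=1-2\alpha_\infty,
\]
and both numbers are less than $1$. Taking $\beta$ slightly above the respective maximum proves the upper bounds in \eqref{eq:main2} and \eqref{eq:maininf}. The value $\beta=1/(2t+1)$ itself is allowed in the first bound when $2t+1<2s$, and in the second when $2t+1<s$. This proves the assertions about $\tau=0$.
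\end{proof}

\begin{remark}[Holomorphic functionals]
If $\Y=\R$, only the coordinate $k=1$ is present and the class does not depend on $t$. Use \eqref{eq:est} with $t=s$ and with $\min\{N_\nu,1\}$ in place of $N_\nu$, and use only the first family in Section~\ref{sec:lower}. The same proofs give Theorem~\ref{thm:main} with $\alpha_2=(2s-1)/(4s)$ and $\alpha_\infty=(s-1)/(2s)$.
\end{remark}

\section{Conclusion and Further Directions}

The minimax exponents over $\Hst$ are the same in the two observation models. For both losses they are already forced by affine maps, and they are attained by the explicit estimator \eqref{eq:est}. The upper bounds use the noise only through its first two moments.

Three questions are not settled here. The first is the size of the subpolynomial factor hidden in $n^\tau$ when the input regularity determines the rate. The second is adaptation, since \eqref{eq:est} uses $s$, $t$, $L$ and $r$. The third, raised in \cite{HWZ}, concerns the smaller class of operators that are bounded by $L$ on all of $\mathcal O$. Our upper bounds apply to that class, but the first family in Section~\ref{sec:lower} need not belong to it.

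\end{document}
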